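\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\A{\mathbb A}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\OO{\mathcal O}
\newcommand\NN{\mathcal N}
\newcommand\FF{\mathcal F}
\newcommand\GG{\mathcal G}
\newcommand\CC{\mathcal C}
\newcommand\WW{\mathcal W}
\newcommand\GL{\operatorname{GL}}
\newcommand\GSp{\operatorname{GSp}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\bs{\backslash}
\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}

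\begin{document}
\title{On Bost--Connes type systems for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the KMS states, and find their types, for the Bost--Connes type
system of an arbitrary reductive group over a number field, at all inverse
temperatures outside an explicit finite set. For many groups we treat this
finite set as well. In particular, we obtain the whole phase diagram for
$n$-dimensional $K$-lattices, for every $n$ and every number field $K$.
\end{abstract}

\maketitle

\section*{Introduction}

Laca, Larsen and Neshveyev \cite[Theorem 2.1]{LLN} extended the phase transition
theorem of Bost and Connes \cite{BC} to $\GL_1$ over any number field $K$. There
is one KMS$_\beta$-state for $0<\beta\le1$, and for $\beta>1$ the extremal ones
form a copy of $\Gal(K^{ab}/K)$. The system they study belongs to a family
constructed by Ha and Paugam \cite{HP}, who attach a system to a Shimura datum
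with a faithful representation. The general problem is the following.

\smallskip
{\em Given a reductive group $G$ and a faithful representation of $G$, find the
KMS$_\beta$-states of the associated system and their types, for all $\beta$.}
\smallskip

Beyond $\GL_1$, the answers known to us concern particular groups over $\Q$. The
$\GL_2$-system of Connes and Marcolli \cite{CM} was analyzed for $\beta\ne0,1$ in
\cite{LLN2}. Neshveyev \cite{N1} showed that the critical states of this system
and of the $\GL_1$-systems have type III$_1$. Shen \cite{Sh} treated $\GL_n$ for
$\beta\notin\{0,\dots,n-1\}$ and constructed some states at the excluded points.
Abouamal \cite{Ab,Ab2} treated $\GSp_4$.

In this paper we solve the problem for every $G$ and every $\beta$ outside an
explicit finite set $\WW$. We also solve it for $\beta\in\WW\setminus\{0\}$ if
the adjoint group is $K$-simple, and we classify the states for all $\beta$ if
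$G$ is $v$-adically dense in its enveloping monoid for almost all $v$. One case
is left open: for $\beta\in\WW$, when neither condition applies, there may be
states over orbits which are not tame in the sense of Definition~\ref{tame}, and
we do not classify these.

In Section~\ref{sKMS} we define the systems, pass from states to measures as in
\cite{LLN,LLN2,N2}, and solve the local problem at each place.

In Section~\ref{sEq} we classify the measures globally. The use of
equidistribution of Hecke points \cite{COU} for this purpose is due to
\cite{LLN2}; we take it in the form of adelic mixing \cite{GMO}. At places where
the measure lives on singular matrices we combine mixing with Margulis'
thickening argument. The other places are handled by Bessel's inequality, which
plays the part of the dual Tur\'an--Kubilius inequality of probabilistic number
theory and replaces the projection formulas of \cite{LLN,LLN2}.

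The main result, Theorem~\ref{main}, is in Section~\ref{sBC}. To find the types
we compare pairs of primes, a familiar device for Bost--Connes systems, see
\cite{N1}.

Finally, in Section~\ref{sLat} we apply the theorem to the $n$-dimensional
$K$-lattices introduced in \cite{LLN}, and to $\GSp_{2n}$. This settles in
particular the case $\beta=1$ of the Connes--Marcolli system, left open in
\cite[Remark 4.8]{LLN2}.

\section{KMS states and measures}\label{sKMS}

Let $K$ be a number field with adele ring $\A=K_\infty\times\A_f$. The letter $v$
denotes a finite place, with ring of integers $\OO_v$, uniformizer
$\varpi=\varpi_v$ and residue field of order $q_v$. Let $G\subset\GL(V)$,
$V=K^d$, be a connected reductive $K$-group with center $Z$. Let $M$ be its
Zariski closure in $\Mat_d$, and assume $M\ne G$. Put
$$
G_v=G(K_v),\quad U_v=G_v\cap\GL_d(\OO_v),\quad
M^\circ_v=M(K_v)\cap\Mat_d(\OO_v),
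$$
$M^\circ=\prod_vM_v^\circ$ and $G_f=G(\A_f)$. For $g\in G_f$ put
$N(g)=\prod_v|\det g_v|_v^{-1}$.

Denote by $G_i^{sc}$, $1\le i\le s$, the $K$-simple factors of the simply
connected cover of the derived group of $G$. Their adjoint groups $G_i^{ad}$ are
quotients of $G$. We write $G_I^{sc}=\prod_{i\in I}G_i^{sc}$, and we suppress the
map $G^{sc}_I\to G$ in the notation. A place is \emph{good} if the closure of $G$
in $\GL_d$ over $\OO_v$ is reductive, so that $G$ is quasi-split at $v$ and $U_v$
is hyperspecial. It is \emph{split} if in addition $G$ splits over $K_v$. Almost
all places are good, and the split ones have positive density. We use freely the
structure theory of \cite{Ti} and the reduction theory of \cite{PR}.

Let $D$ be the closure of $Z(K)Z(K_\infty)^\circ$ in $Z(\A)$. The space
$S_0=G(K)D\bs G(\A)$ has an invariant probability measure. Fix a compact subgroup
$C\subset G(K_\infty)$ and put $S=S_0/C$. The group $G_f$ acts on
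$S\times M(\A_f)$ by $g(x,m)=(xg^{-1},gm)$. Put $Y=S\times M^\circ$ and $X=G_fY$.
Fix also an open subgroup $U\subset\prod_vU_v$. We assume that
\enu{C1} the image of $C$ in each $G_i^{ad}(K_\infty)$ has empty interior;
\enu{C2} the stabilizer in $U$ of every point of $S$ is central in $G_f$.

\smallskip
Both conditions hold for every $U$ if $C$ is central. For a Shimura datum, let
$C$ be the maximal compact subgroup of the stabilizer of a point of the Hermitian
domain. Then $S$ is the Shimura variety, (C1) follows from the axioms, and (C2)
holds for neat $U$.

Let $\GG$ be the quotient of $\{(g,y)\in G_f\times Y\mid gy\in Y\}$ by the action
$(u_1,u_2)(g,y)=(u_1gu_2^{-1},u_2y)$ of $U\times U$. We will see that $\GG$ is an
\'etale groupoid with unit space $U\bs Y$. Our system is
$$
\mathcal A=C^*_r(\GG),\qquad \sigma_t(f)(g,y)=N(g)^{it}f(g,y).
$$
For Shimura data it is the system of \cite{HP} defined by the semigroup
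$M^\circ$. For $G=\GL_1$, $C=1$ and $U=\hat\OO^*$ it is that of \cite{LLN}.

Fix $\beta\in\R$. A \emph{scaling measure} is a Borel measure $\mu$ on $X$ such
that $\mu(Y)=1$ and $\mu(gB)=N(g)^{-\beta}\mu(B)$ for $g\in G_f$ and Borel $B$.
The extremal scaling measures are the ergodic ones.

\begin{proposition}\label{states}
Restriction to $C_0(U\bs Y)$ maps the KMS$_\beta$-states onto the scaling
measures, and extremal states to ergodic measures. Suppose $\mu$ is ergodic and
almost all points have the same stabilizer $Z_\mu\subset Z(\A_f)$. Then
\enu{1} the extremal KMS$_\beta$-states with measure $\mu$ are indexed by the
characters of $(Z_\mu\cap\ker N)/(Z_\mu\cap U)$;
\enu{2} for $\beta\ne0$ they have type {\rm III}$_1$ if the action
$g(y,t)=(gy,t+\log N(g))$ on $(X\times\R,\mu\times dt)$ is ergodic.
\end{proposition}

\begin{proof}
By (C2) the product in $\GG$ is well defined. Given $(g,y)$, put
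$U'=U\cap g^{-1}Ug$. This open subgroup contains the stabilizer of $y$ in $U$.
So for small $U'$-invariant neighborhoods $W$ of $y$ we have $uW\cap W=\emptyset$
for $u\in U\setminus U'$, and similarly for $gW$. The image of $\{g\}\times W$ is
then an open bisection, and $\GG$ is \'etale. Identify measures on $U\bs Y$ with
$U$-invariant measures on $Y$. The source and range of our bisection have
measures $[U:U']\mu(W)$ and $[U:gU'g^{-1}]\mu(gW)$. The two indices agree since
$G_f$ is unimodular. Hence the quasi-invariant probability measures with
Radon--Nikodym cocycle $N^{-\beta}$ are the restrictions of scaling measures.
Each of them gives a KMS$_\beta$-state via the conditional expectation.

By \cite[Theorem 1.3]{N2}, a KMS$_\beta$-state on $C^*(\GG)$ is the same as such
a measure together with a measurable, conjugation invariant field of states on
the C$^*$-algebras of the isotropy groups, vanishing off $\ker N$. An invariant
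set of intermediate measure splits the state, so extremal states have ergodic
measures. In the situation of (1) the isotropy groups equal
$Z_\mu/(Z_\mu\cap U)$ and conjugation is trivial. So the field is constant, and
it is extremal exactly when it is given by a character of
$(Z_\mu\cap\ker N)/(Z_\mu\cap U)$. As the isotropy is amenable, the state factors
through $C_r^*(\GG)$. The factor it generates is the algebra of the orbit
equivalence relation twisted by a $2$-cocycle. Its type is that of the relation
\cite{FM}, which gives~(2).
\end{proof}

We turn to the local problem. For a cocharacter $\lambda$ of $G$ let $|\lambda|$
be the sum of its weights on $V$, and let $\hgt(\lambda)$ be the sum of its
positive weights on $\operatorname{Lie}G$. Let $V^\lambda$ be its fixed space in
$V$, and $R^-_\lambda\subset G$ the unipotent subgroup corresponding to its
negative weights. Call $\lambda$ \emph{nonnegative} if its weights on $V$ are
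nonnegative. Then $e_\lambda=\lim_{t\to0}\lambda(t)$ is a projection onto
$V^\lambda$. Over an algebraically closed field, $M$ is the union of the sets
$Ge_\lambda G$ \cite{Re}.

Let $\CC$ be the set of nonzero nonnegative cocharacters of a maximal torus of
$G$ over $\bar K$, and put
$$
\beta_0=\max_{\lambda\in\CC}\frac{\hgt(\lambda)}{|\lambda|},\qquad
\beta_1=\max_{\lambda\in\CC}\frac{\hgt(\lambda)+1}{|\lambda|},\qquad
\ell_\beta(\lambda)=\beta|\lambda|-\hgt(\lambda).
$$
Since $\hgt$ is piecewise linear on a rational cone, the maxima exist and
$0\le\beta_0<\beta_1$. For $\beta>\beta_0$ we have
$\ell_\beta(\lambda)\ge(\beta-\beta_0)|\lambda|$ on $\CC$.

For a subgroup $H\subset G$ let $\delta$ be the determinant of the adjoint action
of its normalizer on $\operatorname{Lie}H$. Define $\WW$ as the set of $\beta$
such that, for some $\lambda\in\CC$, the pointwise stabilizer $H$ of $V^\lambda$
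satisfies
\begin{equation}\label{emod}
\beta\det+\delta=0\quad\text{in}\quad X^*(H^\circ)\otimes\R .
\end{equation}
This $H$ contains $R_\lambda^-$ and the image of $\lambda$. Pairing \eqref{emod}
with $\lambda$ gives $\beta|\lambda|=-\langle\delta,\lambda\rangle\in
[0,\hgt(\lambda)]$. There are finitely many spaces $V^\lambda$, so $\WW$ is a
finite subset of $[0,\beta_0]$.

\begin{lemma}\label{stab}
Let $m\in M(K_v)$, and let $H\subset G$ be its stabilizer under left
multiplication.
\enu{1} We have $mV=V^\eta$ for a nonnegative $K_v$-cocharacter $\eta$. So $H$
contains $R^-_\eta$ and the image of $\eta$, and is normalized by the centralizer
of $\eta$.
\enu{2} Suppose the image of $H(K_v)$ in $G_i^{ad}(K_v)$ is unbounded, or $v$ is
good and this image is nontrivial. Then $H$ contains $R_\lambda^-$ and the image
of $\lambda$ for a $K_v$-cocharacter $\lambda$ which is nontrivial in
$G_i^{ad}$. In particular, at good places a nontrivial image is unbounded.
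\end{lemma}

\begin{proof}
(1) Over $\bar K_v$ we have $mV=V^\lambda$ with $\lambda$ nonnegative. The
stabilizer $P$ of the space $mV$ is a parabolic $K_v$-subgroup containing the
image of $\lambda$. Conjugating in $P$, we may assume $\lambda$ lies in a maximal
$K_v$-torus of $P$. Take for $\eta$ the sum of the Galois conjugates of
$\lambda$.

(2) If $\eta$ is nontrivial in $G_i^{ad}$, take $\lambda=\eta$. Otherwise
$G_i^{sc}$ normalizes $H$. Taking commutators, we see that $H$ contains the image
of each $K_v$-simple factor of $G_i^{sc}$ to whose adjoint group it projects
nontrivially. By assumption one such factor is isotropic. Take a nonzero
cocharacter of that factor.
\end{proof}

An orbit $\omega_v=G_vm\subset M(K_v)$ is \emph{admissible} if it carries a
measure $\mu_v$ with $\mu_v(gB)=|\det g|_v^\beta\mu_v(B)$ and
$\mu_v(\omega_v\cap M_v^\circ)=1$. Such a measure is unique. By Weil's criterion,
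a nonzero Radon measure with this scaling exists on $G_v/H(K_v)$ if and only if
$|\det|_v^\beta|\delta|_v=1$ on $H(K_v)$. This implies \eqref{emod}, because both
characters are $K_v$-rational. Weil's integration formula also gives
\begin{equation}\label{evol}
\mu_v(U_vgm)=|\det g|_v^\beta\,|\delta(g)|_v\,\mu_v(U_vm)
\quad\text{for $g\in G_v$ normalizing $H$.}
\end{equation}

For good $v$ fix a maximal split torus $A$ of $G$ over $\OO_v$. We write
$\overline{G_v}$ for the $v$-adic closure of $G_v$ in $M(K_v)$.

\begin{lemma}\label{cells}
Let $v$ be good, and let $\omega_v\subset\overline{G_v}$ be an orbit satisfying
Weil's criterion. Then $\omega_v$ contains a point $b=e_\eta u$, with $u\in U_v$
and $\eta$ a nonnegative cocharacter of $A$. Let $L$ be the centralizer of
$\eta$. The set $\omega_v\cap M_v^\circ$ is partitioned into \emph{cells}
$$
C_v(\lambda)=U_v\lambda(\varpi)L(\OO_v)b,
$$
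where $\lambda$ is a cocharacter of $A$ with nonnegative weights on $V^\eta$. The
cell depends only on $\lambda|_{V^\eta}$. Moreover,
\begin{equation}\label{ecell}
q_v^{-\ell(\lambda)}\le\frac{\mu_v(C_v(\lambda))}{\mu_v(C_v(0))}\le
c\,q_v^{-\ell(\lambda)},\qquad
\ell(\lambda)=\beta|\lambda|+\langle\delta,\lambda\rangle-\hgt_\eta(\lambda).
\end{equation}
Here $c$ depends only on $G$, and $\hgt_\eta$ is computed in the product $L_1$ of
those $K_v$-simple factors of $L^{sc}$ which act nontrivially on $V^\eta$.

The orbit is admissible if and only if $\ell(\lambda)>0$ for all such $\lambda$
that are nontrivial on $V^\eta$. For fixed $\beta$ we have $\mu_v(C_v(0))\to1$ as
$q_v\to\infty$, uniformly over these admissible orbits.
\end{lemma}

\begin{proof}
Since $G_v=U_vA(K_v)U_v$, the orbit contains $a_\infty u$, where $u\in U_v$ and
$a_\infty=\lim_na_n$ with $a_n\in A(K_v)$. Write $a_n=\lambda_n(\varpi)a_n'$ with
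$a'_n\in A(\OO_v)$; we may assume the $a_n'$ converge. Each weight of $\lambda_n$
on $V$ is eventually constant or tends to $+\infty$. So for $n\gg k\gg1$ the
cocharacter $\eta=\lambda_n-\lambda_k$ is nonnegative, and
$a_\infty\in A(K_v)e_\eta$.

The Iwasawa decomposition $G_v=U_vL(K_v)R^-_\eta(K_v)$ and the Cartan
decomposition of $L(K_v)$ give the partition. The group $L(\OO_v)$ is the product
of the integral points of the centralizer of $A$ and the image of
$L^{sc}(\OO_v)$. Hence $C_v(\lambda)=U_v\lambda(\varpi)L_1(\OO_v)b$.

The group $L_1$ acts on $V^\eta$ with finite kernel. The stabilizer of the
lattice $e_\eta\OO_v^d$ in $L_1(K_v)$ is therefore compact, and by maximality it
equals $L_1(\OO_v)$. So the number of $U_v$-orbits in $C_v(\lambda)$ is the index
of $L_1(\OO_v)\cap\lambda(\varpi)^{-1}L_1(\OO_v)\lambda(\varpi)$ in
$L_1(\OO_v)$. By Macdonald's formula \cite{Ma}, this index divided by
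$q_v^{\hgt_\eta(\lambda)}$ lies between $1$ and the order of the Weyl group. Now
\eqref{evol} gives \eqref{ecell}.

The function $\ell$ depends only on $\lambda|_{V^\eta}$, and it is homogeneous
and piecewise linear on a rational cone. If $\ell(\lambda)\le0$ and
$\lambda|_{V^\eta}\ne0$, the multiples of $\lambda$ give distinct cells of
infinite total measure. Otherwise $\ell(\lambda)\ge\varepsilon\|\lambda|_{V^\eta}\|$
for some $\varepsilon>0$, and the sum of the terms $q_v^{-\ell(\lambda)}$ over
nonzero $\lambda|_{V^\eta}$ converges and tends to $0$ as $q_v\to\infty$. Only
finitely many lattices, cones and functions $\ell$ occur as $v$ and $\omega_v$
vary, so the limit is uniform.
\end{proof}

Let $\Omega(\beta)$ be the set of families $\omega=(\omega_v)_v$ of admissible
orbits.

\begin{proposition}\label{local}
If an orbit other than $G_v$ is admissible, then $\beta\in\WW$. If
$\beta>\beta_0$, then $\Omega(\beta)$ consists of the single family $(G_v)_v$. If
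$\beta\le\beta_0$ and $v$ is split, then $G_v$ is not admissible.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{emod} and Lemma~\ref{stab}(1). For the orbit
$G_v$ we have $\ell=\ell_\beta$ in Lemma~\ref{cells}. This gives the last claim,
and the second one at good places. At any place, $G_v$ is the union of the sets
$\Theta\lambda(\varpi)\Theta$, where $\Theta$ is compact and $\lambda$ runs over
the cocharacters of a maximal split torus. These sets have Haar measure
$O(q_v^{\hgt(\lambda)})$. If one meets $M_v^\circ$, then $\lambda$ is within
bounded distance of $\CC$. So $|\det|_v^\beta$ is integrable over
$G_v\cap M^\circ_v$ for $\beta>\beta_0$.
\end{proof}

The orbits in $M(K_v)$ are locally closed. Hence every ergodic scaling measure
$\mu$ \emph{lies over} a single family $\omega$ of orbits, meaning that
$m_v\in\omega_v$ for all $v$ and almost all $(x,m)$. If $\mu$ lies over $\omega$,
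its marginal on a finite product of the $\omega_v$ is a relatively invariant
measure on a homogeneous space. Therefore $\omega\in\Omega(\beta)$, and the
coordinates $m_v$ are \emph{independent} on $(Y,\mu)$, with laws $\mu_v$. The
product measure $\mu_\omega=\prod_v\mu_v$ is $G_f$-ergodic by Kolmogorov's
zero-one law. Conversely, for every $\omega\in\Omega(\beta)$ the product of
$\mu_\omega$ and the invariant measure on $S$ is a scaling measure.

\section{Equidistribution and scaling measures}\label{sEq}

Conditions (C1) and (C2) are not used in this section. We lift measures from $S$
to $C$-invariant measures on $S_0$.

Put $(R(g)f)(x)=f(xg)$. Let $\FF$ be the space of bounded functions $f$ on $S_0$
which are fixed by an open subgroup of $G_f$ and satisfy
$\|R(g)f-f\|_\infty\to0$ as $g\to1$. These functions determine measures. Put
$$
(E_if)(x)=\int_{G_i^{sc}(K)\bs G_i^{sc}(\A)}f(hx)\,dh,\qquad
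E_I=\prod_{i\in I}E_i,
$$
where $dh$ has mass one. The $E_i$ are commuting idempotents on $\FF$ which
commute with $R$, and $E_if$ is fixed by $G_i^{sc}(\A)$. They preserve the
invariant measure on $S_0$, by its uniqueness.

We need the adelic mixing theorem of Gorodnik, Maucourant and Oh \cite{GMO}:
\emph{for a simply connected almost $K$-simple group $F$, the matrix
coefficients of mean zero functions in $L^2(F(K)\bs F(\A))$ vanish at infinity
on $F(\A)$.}

\begin{lemma}\label{equi}
Let $f\in\FF$ and $E_if=0$. Let $\lambda_n$ be a $K_{v_n}$-cocharacter which is
nontrivial in $G_i^{ad}$, and let $J_n\subset G_{v_n}$ be a compact open
subgroup. Assume that either
\enu{a} $v_n$ and $J_n$ do not depend on $n$, and $\lambda_n=n\lambda$; or
\enu{b} $q_{v_n}\to\infty$, $J_n=U_{v_n}$, and $\lambda_n$ is a cocharacter of
$A$.

\smallskip\noindent
Then $f_n(x)=\int_{J_n}f(xu\lambda_n(\varpi)^{-1})\,du\to0$ for every $x\in S_0$.
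\end{lemma}

\begin{proof}
The function $f_n$ is $J_n$-invariant, and the operator $f\mapsto f_n$ commutes
with translations at the other places. So the $f_n$ are uniformly bounded and
equicontinuous, and it suffices to show $\|f_n\|_2\to0$ in $L^2(S_0)$.

For $g\in G_i^{sc}(\A)$ we have
$\langle R(g)f,f\rangle=\int_{S_0}E_i(\bar f\,R(g)f)(x)\,dx$. The integrand is
the matrix coefficient at $xgx^{-1}$ of the mean zero function $h\mapsto f(hx)$.
By mixing and bounded convergence, $\langle R(g)f,f\rangle\to0$ as $g\to\infty$.

Put $a_n=\lambda_n(\varpi)$. Let $R_n$ be the factor of $R^-_{\lambda_n}$ in
$G_i^{sc}$, and put $Q_n=a_n(J_n\cap R_n(K_{v_n}))a_n^{-1}$. The norm of $f_n$ is
that of the average of $f$ over $a_nJ_na_n^{-1}\supset Q_n$, so
$$
\|f_n\|_2^2\le\int_{Q_n}\langle R(g)f,f\rangle\,dg .
$$
The proportion of $Q_n$ inside a fixed compact subset of $G_i^{sc}(\A)$ tends to
zero. In case (a) this is because $a_n$ expands $R_n$. In case (b) it is because
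$Q_n\cap G_i^{sc}(\OO_{v_n})$ has index at least $q_{v_n}$ in $Q_n$.
\end{proof}

Fix $\omega\in\Omega(\beta)$, and let $H_v\subset G_v$ be the stabilizer of a
point of $\omega_v$. Let $I_0$ be the set of $i$ such that some $H_v$ has
unbounded image in $G_i^{ad}(K_v)$.

\begin{definition}\label{tame}
The family $\omega$ is \emph{tame} if $\omega_v\subset\overline{G_v}$ for almost
all $v$, or if $I_0=\{1,\dots,s\}$.

A normal subgroup $\NN'\subset G(\A)$ is \emph{absorbing} if one can choose for
each $v$ an orbit $O_v\subset\omega_v$ of the group $U_v(\NN'\cap G_v)$ so that
$\sum_v\mu_v(M_v^\circ\setminus O_v)<\infty$.
\end{definition}

From now on $\omega$ is tame. Let $I$ consist of $I_0$ and of all $i$ for which
the kernel of $G(\A)\to G_i^{ad}(\A)$ is not absorbing. Let $G'$ be the kernel of
$G\to\prod_{i\notin I}G_i^{ad}$. By Lemma~\ref{stab}(2), $H_v\subset G'(K_v)$ for
good $v$.

Suppose $i\notin I_0$, so that Lemma~\ref{cells} applies at almost all places.
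The orbit of $b$ under $U_v\ker(G_v\to G_i^{ad}(K_v))$ contains the cells
$C_v(\lambda)$ with $\lambda$ trivial in $G_i^{ad}$ and misses the others. As
$\mu_v(C_v(0))\to1$, it follows that
\begin{equation}\label{eI}
i\in I\iff\text{the cells $C_v(\lambda)$ with $\lambda$ nontrivial in
$G_i^{ad}$ have infinite total measure,}
\end{equation}
the total being taken over almost all $v$. Consequently $G'(\A)$ is absorbing.

Let $\NN_0$ be the closure of $G'(K)Z(K_\infty)^\circ G_I^{sc}(\A)$, and put
$\Pi=G'(\A)/\NN_0$. This is a variant of Deligne's group $\pi_0\pi(G')$
\cite{De}. The commutator map $G\times G'\to G$ lifts to $G_I^{sc}$, so $\NN_0$
is normal in $G(\A)$ and $\Pi$ is central in $G(\A)/\NN_0$. The group $\Pi$ is
compact by reduction theory. It is profinite because
$G'(K_\infty)^\circ\subset\NN_0$. The commutator map also shows that $E_If$ is
$\NN_0$-invariant for $f\in\FF$. Thus $E_If$ is a finite sum of
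\emph{eigenfunctions}, that is, of functions $f'\in E_I\FF$ with
$R(a)f'=\xi(a)f'$ for $a\in G'(\A)$, where $\xi$ is a character of $\Pi$.

\begin{definition}\label{defN}
Let $\mathcal B$ be the set of absorbing open subgroups of $G'(\A)$ which contain
$\NN_0$ and all the groups $H_v\cap G'(K_v)$. Define $\NN_\omega$ as the closed
subgroup of $G(\A)$ generated by $\bigcap_{\NN'\in\mathcal B}\NN'$ and all the
$H_v$.
\end{definition}

With $\eta$ as in Lemma~\ref{stab}, $G_v$ is generated by the centralizer of
$\eta$ and $G_I^{sc}(K_v)$. Hence $H_vG_I^{sc}(K_v)$ is normal in $G_v$. So
$\NN_\omega$ is normal and does not depend on the chosen points. Each $H_v$ is
bounded modulo $G'(K_v)$, so $\NN_\omega/\NN_0$ is compact. For $x\in S_0$ define
a probability measure $\nu_x$ by
$$
\nu_x(f)=\int_{\NN_\omega/\NN_0}(E_If)(xn)\,dn .
$$
It is concentrated on $x\NN_\omega$, depends only on this orbit, and is
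continuous in $x$. In particular $S_0/\NN_\omega$ and $S/\NN_\omega$ are locally
compact Hausdorff spaces.

Let $\mu$ be a scaling measure over $\omega$. To prepare for the computation of
types, fix also a bounded invariant Borel function $\Phi$ on $X\times\R$. Take
$f\in\FF$, $\kappa\in C_c(\R)$, and a bounded Borel function $\varphi$ on
$M^\circ$ depending on finitely many coordinates. Put
$$
F(x,m)=f(x)\varphi(m)\int_\R\kappa(t)\Phi(x,m,t)\,dt,\qquad
\tau(f,\varphi,\kappa)=\int_YF\,d\mu .
$$
By independence, the centered conditional expectations of $F$ with respect to the
different $m_v$ are orthogonal. So for any countable partitions $\mathcal P_v$ of
the $M_v^\circ$ we have Bessel's inequality
\begin{equation}\label{ebessel}
\sum_v\sum_{B\in\mathcal P_v}\mu_v(B)\,
\big|\mathbb E(F\mid m_v\in B)-\tau(f,\varphi,\kappa)\big|^2\le\|F\|_\infty^2 .
\end{equation}

Fix $v$, and disintegrate $\mu$ on
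$S_0\times\omega_v\times\prod_{w\ne v}M_w^\circ$ into probability measures
$\mu^b$, $b\in\omega_v$. Since $G_v$ is transitive on $\omega_v$, we can arrange
$\mu^{gb}=g\mu^b$ for all $g\in G_v$ and all $b$ \cite[Appendix B]{Zi}. Define
$\tau^b$ like $\tau$, using $\mu^b$. With $\kappa_r=\kappa(\cdot+r)$ and
$\varphi$ independent of $m_v$, we get
\begin{equation}\label{eequiv}
\tau^{gb}(f,\varphi,\kappa)=\tau^b(R(g^{-1})f,\varphi,\kappa_{\log N(g)}).
\end{equation}

Now suppose $f=E_{I_0}f$, $\omega_v\subset\overline{G_v}$, and $q_v$ is so large
that $f$ is $U_v$-invariant. Average \eqref{eequiv} over
$g\in U_v\lambda(\varpi)L(\OO_v)$. On the right, $f$ is replaced by the average
of $R(u\lambda(\varpi)^{-1})f$ over $u\in L(\OO_v)$. This average is fixed by
$L(\OO_v)$ and $G_{I_0}^{sc}(\OO_v)$, which generate $U_v$. So it equals
$T_{v,\lambda}f=\int_{U_v}R(u\lambda(\varpi)^{-1})f\,du$. For a $U_v$-invariant
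function, $\tau^b$ is the conditional mean over $C_v(0)$, whose measure tends to
one. Hence, uniformly in $\lambda$,
\begin{equation}\label{ehecke}
\mathbb E(F\mid m_v\in C_v(\lambda))
=\tau(T_{v,\lambda}f,\varphi,\kappa_{|\lambda|\log q_v})+o(1)
\quad\text{as }q_v\to\infty .
\end{equation}

\begin{proposition}\label{inv}
We have $\tau(f,\varphi,\kappa)=\tau(E_If,\varphi,\kappa)$.
\end{proposition}

\begin{proof}
It suffices to show that $\tau(f,\varphi,\kappa)=0$ if $E_if=0$ and $i\in I$.

Let first $i\in I_0$. Take $v$ such that $H_v$ is unbounded in $G_i^{ad}(K_v)$,
and any $b\in\omega_v$. Choose $\lambda$ as in Lemma~\ref{stab}(2) for the
stabilizer of $b$, and put $a=\lambda(\varpi)$. Let $P$ be the parabolic subgroup
given by the nonnegative weights of $\lambda$. Choose a compact open subgroup
$J\subset G_v$ fixing $f$, with Iwahori factorization
$J=(J\cap R_\lambda^-)(J\cap P)$ and $a(J\cap P)a^{-1}\subset J$. Then
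$$
f_n(x):=\int_Jf(xua^{-n})\,du=\int_{J\cap R^-_\lambda}f(xua^{-n})\,du .
$$
Both $a$ and $J\cap R_\lambda^-$ fix $b$. So \eqref{eequiv} gives
$$
|\tau^b(f,\varphi,\kappa)|=|\tau^b(f_n,\varphi,\kappa_{n\log N(a)})|
\le\|\varphi\|_\infty\|\kappa\|_1\|\Phi\|_\infty\int|f_n|\,d\mu^b .
$$
The right side tends to zero by Lemma~\ref{equi}(a). Integrating over $b$, we get
$\tau(f,\varphi,\kappa)=0$.

Let now $i\in I\setminus I_0$. By the first part we may assume $f=E_{I_0}f$. By
\eqref{eI} and \eqref{ebessel} there are cells $C_{v_n}(\lambda_n)$, with
$q_{v_n}\to\infty$ and $\lambda_n$ nontrivial in $G_i^{ad}$, on which the
conditional means of $F$ tend to $\tau(f,\varphi,\kappa)$. By \eqref{ehecke}
these means are $O(\int_Y|T_{v_n,\lambda_n}f|\,d\mu)+o(1)$. This tends to zero by
Lemma~\ref{equi}(b).
\end{proof}

\begin{proposition}\label{class}
For tame $\omega$, the scaling measures over $\omega$ are in affine bijection
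with the probability measures on $S/\NN_\omega$. They are invariant under
$(x,m)\mapsto(xn,m)$ for $n\in\NN_\omega$.
\end{proposition}

\begin{proof}
Take $\Phi=1$ and $\int\kappa=1$, so that $F=f\otimes\varphi$. By
Proposition~\ref{inv}, $\mu$ is invariant under right translation of $x$ by
$G_I^{sc}(\A)$. Each $\mu^b$ is then invariant under $G_I^{sc}(K_v)$ and under
the stabilizer of $b$, hence under the normal subgroup $H_vG_I^{sc}(K_v)$. So
$\mu$ is invariant under right translation by every $H_v$.

Let $f$ be an eigenfunction with character $\xi$, and suppose
$z=\int_YF\,d\mu\ne0$. We claim that $\ker\xi\in\mathcal B$. By the previous
paragraph, $\xi$ is trivial on $H_v\cap G'(K_v)$. Let $O_v$ be orbits showing
that $G'(\A)$ is absorbing. For large $q_v$ and $a\in G'(K_v)$, \eqref{eequiv}
shows that the conditional means of $F$ on $U_vab$ and $U_vb$ differ by the
factor $\xi(a)^{-1}$. Since $\xi$ has finite order and $z\ne0$, there is
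$\varepsilon>0$ with the following property: the $U_v$-orbits in
$O_v\cap M_v^\circ$ on which the mean is within $\varepsilon$ of $z$ all lie in
one orbit of $U_v(\ker\xi\cap G_v)$. The remaining $U_v$-orbits have finite total
measure by \eqref{ebessel}. This proves the claim.

It follows that $\mu$ is invariant under $\bigcap_{\NN'\in\mathcal B}\NN'$, and
so under $\NN_\omega$. Write $\mu=\int\mu_m\otimes\delta_m\,d\mu_\omega(m)$. By
Proposition~\ref{inv} and this invariance, $\mu_m=\int\nu_x\,d\mu_m(x)$ for
almost all $m$. Thus we may view $\mu_m$ as a $C$-invariant probability measure
on $S_0/\NN_\omega$, that is, as a measure on $S/\NN_\omega$. The scaling
condition says that $\mu_{gm}=\mu_mg^{-1}$ almost everywhere, for each
$g\in G_f$.

The set $\mathcal B$ is countable. By the Borel--Cantelli lemma we can therefore
choose $b_v\in\omega_v\cap M_v^\circ$ such that, for almost every $m$ and every
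$\NN'\in\mathcal B$, we have $m_v\in U_v(\NN'\cap G_v)b_v$ for almost all $v$.
For such $m$ write $m_v=g_vb_v$, where for almost all $v$ we have $g_v=u_va_v$
with $u_v\in U_v$ and $a_v\in G'(K_v)$. For almost all $v$, a given
$\NN'\in\mathcal B$ contains $U_v\cap G'(K_v)$ and the stabilizer of $b_v$, and
hence contains $a_v$. Since $\Pi$ is compact, the product of the $a_v$ converges
modulo $\bigcap_{\NN'\in\mathcal B}\NN'$. So the limit
$$
\theta(m)=\lim_{Q\to\infty}\prod_{q_v\le Q}g_v\in G(\A)/\NN_\omega
$$
exists. It is independent of the choice of the $g_v$, it commutes with $C$, and
$\theta(gm)=g\theta(m)$.

The map $m\mapsto\mu_m\theta(m)$ is $G_f$-invariant, so by ergodicity of
$\mu_\omega$ it is almost everywhere equal to a single measure $\nu$. Conversely,
for any probability measure $\nu$ on $S/\NN_\omega$, the formula
$\mu_m=\nu\,\theta(m)^{-1}$ defines a scaling measure over $\omega$.
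\end{proof}

\section{Bost--Connes systems for reductive groups}\label{sBC}

For $\omega\in\Omega(\beta)$ let $Z_\omega$ be the group of $z\in Z(\A_f)$ which
act trivially on $S$ and on every $\omega_v$. Let $\Xi_\omega$ be the dual of the
discrete group $(Z_\omega\cap\ker N)/(Z_\omega\cap U)$.

\begin{theorem}\label{main}
The system $(\mathcal A,\sigma)$ has the following properties.
\enu{i} Every extremal KMS$_\beta$-state lies over some $\omega\in\Omega(\beta)$.
The extremal states over a tame $\omega$ are indexed by
$S/\NN_\omega\times\Xi_\omega$.
\enu{ii} Every $\omega\in\Omega(\beta)$ is tame in each of the following cases:
$\beta\notin\WW$; $s\le1$ and $\beta\ne0$; $\overline{G_v}=M(K_v)$ for almost all
$v$.
\enu{iii} For $\beta\le\beta_0$, KMS$_\beta$-states exist if and only if
$\Omega(\beta)\ne\emptyset$, and this forces $\beta\in\WW$. If $\beta\ne0$, the
extremal states over tame families have type {\rm III}$_1$.
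\enu{iv} For $\beta_0<\beta\le\beta_1$, the KMS$_\beta$-states are in affine
bijection with the probability measures on $S/\NN_\omega$, where
$\omega=(G_v)_v$, and the extremal ones have type {\rm III}$_1$. The group
$\NN_\omega$ is obtained from the finite set
$\CC_\beta=\{\lambda\in\CC\mid\ell_\beta(\lambda)\le1\}$ as follows. We have
$i\in I$ if and only if some $\lambda\in\CC_\beta$ is nontrivial in $G_i^{ad}$.
An open subgroup $\NN'\supset\NN_0$ of $G'(\A)$ contains $\NN_\omega$ if and only
if
$$
\sum q_v^{-\ell_\beta(\lambda)}<\infty,
$$
where the sum is over good $v$ and cocharacters $\lambda$ of $A$ conjugate to
elements of $\CC_\beta$, with $\lambda(\varpi_v)\notin\NN'$.
\enu{v} For $\beta>\beta_1$, the extremal KMS$_\beta$-states have type {\rm I}
and are indexed by $x\in S$. On $C_0(U\bs Y)$ they are given by
$$
\psi_{\beta,x}(f)=\frac1{\zeta(\beta)}\sum_{g\in U\bs(G_f\cap M^\circ)}
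N(g)^{-\beta}f(xg^{-1},g),\qquad
\zeta(\beta)=\sum_{g\in U\bs(G_f\cap M^\circ)}N(g)^{-\beta}.
$$
\end{theorem}

\begin{proof}
To prove (i), by Propositions~\ref{states} and~\ref{class} we only have to show
that almost every point has stabilizer $Z_\omega$. Suppose $g\in G_f$ fixes
$(x,m)$, and let $h\in G(\A)$ represent $x$. Then $hg^{-1}=\gamma zhc$ with
$\gamma\in G(K)$, $z\in D$ and $c\in C$. Let $\gamma_i$ be the image of $\gamma$
in $G_i^{ad}(K)$.

If $i\notin I$, take a good place $v$. Then $g_v$ has trivial image in
$G_i^{ad}$, so $\gamma_i=1$. If $i\in I$, then $h_\infty^{-1}\gamma_ih_\infty$
lies in the image $C_i$ of $C$. For fixed $\gamma_i\ne1$ and $h$, consider the
set of $k\in G_i^{sc}(K_\infty)$ with
$k^{-1}h_\infty^{-1}\gamma_ih_\infty k\in C_i$. It is an analytic subset of a
connected group. It is proper: $\gamma_i$ is nontrivial in every simple factor of
$G_i^{ad}(K_\infty)$, so its conjugates generate an open subgroup, and this is
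not contained in $C_i$ by (C1). Hence the set is null. Since $\mu$ is invariant
under $G_i^{sc}(K_\infty)$ and $G(K)$ is countable, outside a null set we must
have $\gamma_i=1$.

Thus $\gamma$ is central. Then so are $c$ and $g$, and $g\in Z_\omega$.

\smallskip
The first case of (ii) follows from Proposition~\ref{local}, and the last is
immediate. In the second case we may assume $s=1$ and $\beta\le\beta_0$. At a
split place the orbit $\omega_v$ is singular, so $\eta\ne0$ in Lemma~\ref{stab}.
By \eqref{emod} we have $\langle\delta,\eta\rangle=-\beta|\eta|\ne0$. So $\eta$
is not central and $I_0=\{1\}$.

\smallskip
The existence statement in (iii) follows from Proposition~\ref{local} and the
remarks after it.

Let $\beta>\beta_0$. Then $\omega=(G_v)_v$, and $H_v$ and $Z_\omega$ are trivial.
So the KMS$_\beta$-states correspond to the scaling measures. By \eqref{ecell},
the cells $C_v(\lambda)$ with $\ell_\beta(\lambda)>1$ have finite total measure.
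Each $\lambda\in\CC_\beta$ contributes infinite total measure over the split
places. Now \eqref{eI} gives the description of $I$ in (iv). For large $q_v$ and
$\lambda\in\CC_\beta$, the cell $C_v(\lambda)$ lies in $U_v(\NN'\cap G_v)$ if
$\lambda(\varpi)\in\NN'$, and misses it otherwise. So the series in (iv)
converges exactly when $\NN'\in\mathcal B$. This condition is stable under finite
intersections and enlargement of $\NN'$. By compactness of $\Pi$ it is therefore
equivalent to $\NN'\supset\NN_\omega$.

If $\beta>\beta_1$, then $\CC_\beta$ is empty and $\NN_\omega=D$. The measure
$\mu_\omega$ is concentrated on $G_f$, where it is a multiple of
$N(g)^{-\beta}dg$. An ergodic scaling measure is then carried by the orbit of a
single point $(x,1)$. This gives (v).

\smallskip
It remains to find the type when $0\ne\beta\le\beta_1$. Let $\mu$ be ergodic, and
let $\Phi$ be a bounded invariant function on $X\times\R$. By
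Proposition~\ref{states}(2) it suffices to show that $\Phi$ does not depend on
$t$. By Proposition~\ref{inv} this will follow if, for every eigenfunction $f$,
\begin{equation}\label{eshift}
\tau(f,\varphi,\kappa_r)=\tau(f,\varphi,\kappa)\quad
\text{for all $\varphi$ and $\kappa$}
\end{equation}
holds for all $r\in\R$. The numbers $r$ satisfying \eqref{eshift} form a closed
subgroup of $\R$. Let $\xi$ be the character of $f$, and $k$ its order.

Assume first $\beta\le\beta_0$, and let $v$ be split. Each $b\in\omega_v$ is
fixed by an element $\eta(\varpi)\in G'(K_v)$, where we can take the cocharacters
$\eta\ne0$ to be conjugate as $b$ varies. Applying \eqref{eequiv} with
$g=\eta(\varpi)^k$ and integrating over $b$, we get \eqref{eshift} for
$r=k|\eta|\log q_v$. Two places with different residue characteristics give a
dense subgroup of $\R$.

Assume now $\beta_0<\beta\le\beta_1$, and fix $\lambda\in\CC_\beta$. List the
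split places as $v_1,v_2,\dots$ in order of increasing norm $q_j=q_{v_j}$. By
Chebotarev's theorem $q_j$ is asymptotic to a multiple of $j\log j$. Fix $r>0$
and put $j'=\lfloor e^rj\rfloor$. The map $j\mapsto j'$ is injective, and
$q_{j'}/q_j\to e^r$. Regard $\lambda$ as a cocharacter of $A$ at each $v_j$, and
put $\xi_j=\xi(\lambda(\varpi_{v_j}))$. Then $T_{v_j,\lambda}f=\xi_j^{-1}f$ and
$\mu_{v_j}(C_{v_j}(\lambda))\ge1/(2q_j)$ for large $j$. Choose a $k$th root of
unity $\epsilon$ such that $\sum q_j^{-1}$ diverges over the set $\mathcal J$ of
$j$ with $\xi_{j'}=\epsilon\xi_j$.

Put $\kappa'=\kappa_{-|\lambda|r}$. Apply \eqref{ebessel} to $\kappa$ at the
places $v_j$ and to $\kappa'$ at the places $v_{j'}$. Together with
\eqref{ehecke} this gives an infinite subsequence of $\mathcal J$ along which
\begin{align*}
\tau(f,\varphi,\kappa)&=\xi_j^{-1}\,
\tau(f,\varphi,\kappa_{|\lambda|\log q_j})+o(1),\\
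\tau(f,\varphi,\kappa')&=\xi_{j'}^{-1}\,
\tau(f,\varphi,\kappa'_{|\lambda|\log q_{j'}})+o(1).
\end{align*}
The $L^1$-distance between the two shifted functions on the right tends to zero.
Hence $\tau(f,\varphi,\kappa)=\epsilon\,\tau(f,\varphi,\kappa_{-|\lambda|r})$ for
all $\varphi$ and $\kappa$. Iterating $k$ times, we get \eqref{eshift} for the
shift $-k|\lambda|r$. As $r>0$ was arbitrary, the proof is complete.
\end{proof}

\begin{remark}
\mbox{\ }\enu{i} If $M(K_v)$ is replaced by $\overline{G_v}$ in the definition of
the system, only tame families remain. For this quotient of $\mathcal A$ the
theorem classifies the KMS$_\beta$-states for all $G$ and all $\beta$.
\enu{ii} Let $U=\prod_vU_v$. If $m_v\in M_v^\circ\setminus U_v$, then $gm_v$ is
integral for some $g$ with $N(g)<1$: take $g=m_v^{-1}$ or $g=\eta(\varpi)^{-1}$.
So the boundary groupoid of the cocycle $\log N$ is the space
$U\bs(S\times U)\cong S$. By \cite[Theorem 1.4]{LLN3}, the ground states
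correspond to the probability measures on $S$. The extremal ones are the limits
of the states $\psi_{\beta,x}$ as $\beta\to\infty$.
\end{remark}

\section{$K$-lattices}\label{sLat}

Let $G=\GL_n$, $V=K^n$, $C=1$ and $U=\GL_n(\hat\OO)$. By \cite[Section 3]{LLN},
$\GG$ is the commensurability relation of $n$-dimensional $K$-lattices divided by
the closure of the connected scaling action. For $n=1$ and $\beta\ne0$, the
classification below is that of \cite[Theorem 2.1]{LLN}.

\begin{corollary}\label{lat}
For the system of $n$-dimensional $K$-lattices we have:
\enu{i} KMS$_\beta$-states exist exactly for
$\beta\in\{0,1,\dots,n-1\}\cup(n-1,\infty)$;
\enu{ii} the extremal KMS$_0$-states are indexed by the characters of the group
of fractional ideals of norm one having a totally positive generator;
\enu{iii} for $\beta=k\in\{1,\dots,n-1\}$ the extremal states have type
{\rm III}$_1$ and are indexed by the families $(W_v)_v$ of subspaces
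$W_v\subset K_v^n$ of codimension $k$; the corresponding measure is the product
of the invariant measure on $S$ and the additive Haar measure on the matrices
vanishing on every $W_v$;
\enu{iv} for $n-1<\beta\le n$ there is a unique KMS$_\beta$-state, and it has
type {\rm III}$_1$;
\enu{v} for $\beta>n$ the extremal states have type {\rm I} and are indexed by
$S$, and $\zeta(\beta)=\prod_{j=0}^{n-1}\zeta_K(\beta-j)$.
\end{corollary}

\begin{proof}
Here $M=\Mat_n$, so all families are tame. For $\lambda\in\CC$ we have
$\hgt(\lambda)=\sum_{i<j}|\lambda_i-\lambda_j|\le(n-1)|\lambda|$, with equality
for $\lambda^0=(1,0,\dots,0)$. Hence $\beta_0=n-1$ and $\beta_1=n$. All places
are split. When $G'=G$, the determinant identifies $\Pi$ with $\Gal(K^{ab}/K)$.

An orbit of matrices of rank $k<n$ is determined by their common kernel $W_v$.
On the stabilizer $\delta=\det^{-k}$, so the orbit can be admissible only for
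$\beta=k$. For $\beta=k$ it is admissible, with $\mu_v$ the Haar measure on
$\operatorname{Hom}(K_v^n/W_v,K_v^n)$. This proves (i).

For these orbits $\det H_v=K_v^*$, and $H_v$ is unbounded modulo the center if
$n\ge2$. So $\NN_\omega=G(\A)$. If $k\ge1$, then $Z_\omega$ is trivial. If $k=0$,
then $Z_\omega$ is the closure in $\A_f^*$ of the group of totally positive
elements of $K^*$. This gives (ii) and (iii).

For $n-1<\beta\le n$ we have $\lambda^0\in\CC_\beta$, so $G'=G$. The element
$\lambda^0(\varpi_v)$ maps to a Frobenius element at $v$. By Chebotarev's theorem
the series in Theorem~\ref{main}(iv) diverges for every proper open subgroup of
$\Pi$. So $\NN_\omega=G(\A)$, which gives (iv). Part (v) is
Theorem~\ref{main}(v) together with the usual count of submodules of finite index
in $\hat\OO^n$.
\end{proof}

\begin{remark}
The Connes--Marcolli system has $K=\Q$, $n=2$, $C=\operatorname{SO}(2)$ and
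$U=\GL_2(\hat{\mathbb Z})$, so (C2) fails. Its KMS$_1$-states nevertheless
correspond to scaling measures, by \cite[Proposition 3.2]{LLN2}, and
Proposition~\ref{class} applies. Therefore its extremal KMS$_1$-states are
indexed by $\prod_p\mathbb P^1(\Q_p)$. They form a single orbit under the
symmetry group $\GL_2(\hat{\mathbb Z})$.
\end{remark}

Finally let $G=\GSp_{2n}$ act on $V=K^{2n}$, with any $C$ and $U$ satisfying (C1)
and (C2). Put $b=n\beta$. This is the inverse temperature for the dynamics
defined by the multiplier $\chi$, since $\det=\chi^n$. Put also
$b_k=nk-k(k-1)/2$. For $n=2$ and $K=\Q$, compare the next result with
\cite{Ab,Ab2}.

\begin{corollary}
For $b\ne0$, KMS states exist exactly when $b\in\{b_1,\dots,b_n\}$ or $b>b_n$.
For $b=b_k$ the extremal states are indexed by the families of $k$-dimensional
isotropic subspaces of the spaces $K_v^{2n}$. For $b_n<b\le b_n+1$ there is a
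unique state. All these extremal states have type {\rm III}$_1$. For $b>b_n+1$
the extremal states have type {\rm I} and are indexed by $S$.
\end{corollary}

\begin{proof}
An element of $\CC$ has weights $\lambda_j$ and $c-\lambda_j$, $1\le j\le n$,
where $0\le\lambda_j\le c$. The function $\hgt$ is convex, so for fixed $c$ its
maximum is attained when all $\lambda_j\in\{0,c\}$, and equals $cb_n$. Hence
$n\beta_0=b_n$ and $n\beta_1=b_n+1$. The range $b>b_n$ is now handled as in
Corollary~\ref{lat}, with $\chi$ in place of $\det$ and with the cocharacter
given by $c=1$, $\lambda_j=0$.

A singular element of $M(K_v)$ has isotropic image, of some dimension $k$, and
coisotropic kernel. By Witt's theorem its orbit is determined by the orthogonal
complement of the kernel, and lies in $\overline{G_v}$. Every isotropic subspace
arises in this way. On the Levi subgroup $\GL_k\times\GSp_{2n-2k}$ we have
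$\delta=\det_k^{2n-k+1}\chi^{-b_k}$, where $\det_k$ is the determinant on the
image. So Weil's criterion holds exactly for $b=b_k$. In that case, if
$\lambda_1,\dots,\lambda_k\ge0$ are the weights of $\lambda$ on the image, then
$$
\ell(\lambda)=(2n-k+1)\sum_j\lambda_j-\sum_{i<j}|\lambda_i-\lambda_j|
\ge(2n-2k+2)\sum_j\lambda_j .
$$
By Lemma~\ref{cells} the orbit is admissible. For $k\ge1$ the group $H_v$ is
unbounded modulo the center and $\chi(H_v)=K_v^*$. Thus $\NN_\omega=G(\A)$ and
$Z_\omega$ is trivial, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
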